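# A short proof of the Gauss–Bonnet formula for the conformal Gauss map of a Willmore surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marque and Martino computed the renormalized total curvature of the conformal Gauss map of a closed Willmore surface in $\mathbb S^3$, with error $O(\varepsilon|\log\varepsilon|)$. We give a short proof, which also improves the error to $O(\varepsilon)$. Up to a nonvanishing factor, the Hopf differential is locally $z^m$ or $z^m(\bar z-S(z))$ with $S$ holomorphic. The formula then follows from the divergence theorem and one residue computation.

## 1. Introduction

Let $\Sigma$ be a closed connected Riemann surface, and let $\Psi:\Sigma\to\mathbb S^3$ be a smooth conformal immersion. Denote its unit normal by $N$, its induced metric by $g$, its mean curvature by $H$, and its tracefree second fundamental form by $\mathring A$. The immersion is *Willmore* if it is a critical point of
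$$\mathcal E(\Psi)=\int_\Sigma|\mathring A|_g^2\,dA_g .$$
Its conformal Gauss map, Hopf differential and Bryant quartic are
$$Y=H(\Psi,1)+(N,0)\in\mathbb R^{4,1},\qquad h_0=\varphi\,dz^2,\qquad \mathcal Q=Q\,dz^4 .$$
Here $\varphi=2\langle\Psi_{zz},N\rangle$ and $Q=\langle Y_{zz},Y_{zz}\rangle$, with scalar products extended complex bilinearly.

The map $Y$ induces the metric $g_Y=\frac12|\mathring A|_g^2\,g$, which degenerates on the umbilic set $\mathcal U=\{\varphi=0\}$. Off $\mathcal U$, we write $K_Y$ and $dA_Y$ for its curvature and area element.

Suppose that $\Psi$ is Willmore and not totally umbilic. Schätzle [7] showed that $\mathcal U$ is the disjoint union of finitely many isolated points and finitely many embedded closed curves $\Gamma_1,\dots,\Gamma_J$. We reprove this in Section 3.

Let $\operatorname{ord}_p\varphi$ be the lowest degree of a nonzero term in the Taylor series of $\varphi$ at $p$. The *multiplicity* of $p\in\mathcal U$ is
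$$
n(p)=\begin{cases}\operatorname{ord}_p\varphi&\text{if $p$ is isolated in $\mathcal U$},\\ \operatorname{ord}_p\varphi-1&\text{if $p$ lies on an umbilic curve.}\end{cases}
$$
These are the multiplicities of [4, §3.2]. The finitely many points with $n(p)>0$ are called *singular umbilic points* there.

Fix a smooth metric $h$ conformal to $g$, and fix any centred holomorphic coordinate at each isolated umbilic. For a component $C$ of $\mathcal U$, let $C_\varepsilon$ be the coordinate disc $\{|z|<\varepsilon\}$ if $C$ is a point, and the tube $\{d_h(\cdot,C)<\varepsilon\}$ if $C$ is a curve. Put
$$\mathcal U_\varepsilon=\bigcup_C C_\varepsilon,\qquad L=\sum_{k=1}^J\operatorname{length}_h(\Gamma_k).$$

**Theorem.** *If $\Psi$ is Willmore and not totally umbilic, then as $\varepsilon\to0$,*
$$
\int_{\Sigma\setminus\mathcal U_\varepsilon}K_Y\,dA_Y=\frac{2L}{\varepsilon}+2\pi\chi(\Sigma)+2\pi\sum_{p\in\mathcal U}n(p)+O(\varepsilon).\tag{1}
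$$
*Moreover,*
$$
\mathcal E(\Psi)=2\lim_{\varepsilon\to0}\left(\int_{\Sigma\setminus\mathcal U_\varepsilon}\operatorname{Re}\big(4\mathcal Q\otimes h_0^{-2}\big)\,dA_g+\frac{2L}{\varepsilon}\right)+4\pi\chi(\Sigma)+4\pi\sum_{p\in\mathcal U}n(p).\tag{2}
$$

### Previous work

The theorem is due to Marque and Martino [4, Theorem 1.4], with error $O(\varepsilon|\log\varepsilon|)$ in (1). Their proof is the only one I know of. They divide umbilics into four types, and obtain the error $O(\varepsilon)$ when the degenerate isolated umbilics, called type III, are absent. The proof has two long parts.

- At a type III point, they cut each small circle into arcs according to the zeros of two real-analytic functions. They bound the distance between these zeros from below and estimate the integral on each arc [4, §4.2].
- At a singular point on an umbilic curve, they expand the boundary integrand jointly in both Fermi coordinates and track the cancellations [4, §4.3].

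### What is new

1. We put the Hopf differential in a normal form involving a *holomorphic* function $S$ (Lemma 1). A single residue computation (Lemma 3) then replaces the first long part. It makes no distinction between types II and III.
2. On an umbilic curve, we subtract the logarithm of the distance to the curve from the conformal factor. The singular points become ordinary logarithmic poles, so the divergence theorem replaces the second long part.
3. The error is $O(\varepsilon)$ in all cases.

Lemma 1 refines Schätzle's factorization of $z^m$ out of $\varphi$ [7], which he derived from a lemma of Eschenburg and Tribuzy. The point-or-curve argument in Lemma 2 is also his. Writing the Willmore equation as a linear second-order equation for the Hopf differential is familiar from [2]. The expression $\bar z-S(z)$ and the substitution $\bar z=\varepsilon^2/z$ come from the theory of Schwarz functions [3]. The identity that leads from (1) to (2) is Palmer's [6], and we include a proof. No result of [4] or [7] is assumed.

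## 2. Standard facts

Write $g=e^{2\lambda}|dz|^2$ and $\alpha=e^{-2\lambda}\varphi$, so that $|\alpha|^2=\frac12|\mathring A|_g^2$. Every conformal immersion into $\mathbb S^3$ satisfies
$$\Psi_{z\bar z}=\tfrac12e^{2\lambda}(HN-\Psi),\qquad N_z=-H\Psi_z-\alpha\Psi_{\bar z},\tag{3}$$
as well as the Gauss and Codazzi equations
$$-\Delta_g\lambda=1+H^2-|\alpha|^2,\qquad \varphi_{\bar z}=e^{2\lambda}H_z.\tag{4}$$

The Willmore equation $\Delta_gH+|\mathring A|_g^2H=0$ reads $H_{z\bar z}=-\frac12e^{-2\lambda}|\varphi|^2H$. Differentiating the Codazzi equation therefore gives
$$\varphi_{\bar z\bar z}=a\,\varphi_{\bar z}+b\,\varphi,\qquad\text{where } a=2\lambda_{\bar z},\quad b=-\tfrac12H\bar\varphi.\tag{5}$$

As in [4, 7], we use the classical fact that a smooth Willmore immersion is real-analytic in holomorphic coordinates. Indeed, $Y$ is harmonic [1], meaning that $Y_{z\bar z}=-\langle Y_z,Y_{\bar z}\rangle Y$. Together with the first equation in (3), this is a system $\Delta U=P(U,\nabla U)$ for $U=(\Psi,Y)$, with $P$ polynomial. Smooth solutions of such systems are real-analytic [5].

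In particular $\varphi$, $a$ and $b$ are real-analytic. Since $\Sigma$ is connected and $\Psi$ is not totally umbilic, $\varphi$ does not vanish identically on any open set.

## 3. The normal form

**Lemma 1.** *In any holomorphic coordinate $z$ centred at $p\in\Sigma$, we have near $p$*
$$\varphi=z^m\,F\,u,\qquad\text{with}\quad F=1\quad\text{or}\quad F=\bar z-S(z).$$
*Here $m\ge0$ is an integer, $u$ is real-analytic and nowhere zero, and $S$ is holomorphic with $S(0)=0$.*

*Proof.* In the power series of $\varphi$, $a$ and $b$, replace $\bar z$ by an independent complex variable $w$. Factor out the largest possible power of $z$:
$$\varphi(z,w)=z^m\psi(z,w),\qquad\psi(0,\cdot)\not\equiv0.$$
Equation (5) gives $\psi_{ww}=a\psi_w+b\psi$. Thus $\psi(0,\cdot)$ is a nonzero solution of a linear second-order ordinary differential equation. By uniqueness, $\psi(0,0)$ and $\psi_w(0,0)$ are not both zero.

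If $\psi(0,0)\ne0$, take $F=1$ and $u=\psi$. Otherwise, the holomorphic implicit function theorem gives $S$ with $S(0)=0$ and $\psi(z,S(z))=0$. Expanding in powers of $w-S(z)$, we get
$$\psi=(w-S(z))\,u,\qquad u(0,0)=\psi_w(0,0)\ne0.$$
Now set $w=\bar z$. ∎

The linear part of $\bar z-S(z)$ is nonzero. Hence $\operatorname{ord}_p\varphi=m$ in the first case of the lemma, and $\operatorname{ord}_p\varphi=m+1$ in the second.

**Lemma 2.** *Near a non-isolated point $p$ of $\mathcal U$, there are smooth real functions $t$ and $f$, with $t(p)=0$ and $dt\neq0$, such that*
$$|\varphi|=|z|^{n(p)}\,|t|\,e^{f}.\tag{6}$$

*Proof.* In Lemma 1 we must have $F=\bar z-S(z)$, and the zeros of $F$ accumulate at $0$. Since $F_{\bar z}=1$, one of $\operatorname{Re}F$ and $\operatorname{Im}F$ has nonzero differential at $0$. Call it $t$.

The other one, restricted to the analytic arc $\{t=0\}$, has a non-isolated zero. It therefore vanishes on this arc, and so equals $ct$ for a real-analytic function $c$. Hence
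$$|\varphi|=|z|^m\,|t|\,\sqrt{1+c^2}\,|u|.$$
Finally, $m=\operatorname{ord}_p\varphi-1=n(p)$. ∎

Near such a point, $\mathcal U$ is the embedded arc $\{t=0\}$. By (6), every point of this arc other than $p$ has multiplicity $0$. Since $\mathcal U$ is compact, it consists of finitely many isolated points and finitely many disjoint embedded closed curves, and only finitely many multiplicities are nonzero.

## 4. A residue computation

**Lemma 3.** *Let $S$ be holomorphic near $0$, and suppose that $F=\bar z-S(z)$ has an isolated zero at $0$. Then, in polar coordinates $z=re^{i\theta}$,*
$$\int_{|z|=\varepsilon}r\,\partial_r\log|F|\;d\theta=2\pi+O(\varepsilon).$$

*Proof.* We have
$$r\,\partial_r\log|F|=\operatorname{Re}\frac{\bar z-zS'}{\bar z-S}=1+\operatorname{Re}\frac{zS'-S}{S-\bar z}.$$
On the circle, $d\theta=dz/(iz)$ and $z\bar z=\varepsilon^2$. The integral therefore equals
$$2\pi+\operatorname{Re}\left(\frac1i\oint_{|z|=\varepsilon}\frac{zS'-S}{zS-\varepsilon^2}\,dz\right).$$
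The new integrand is meromorphic. For small $\varepsilon$ it has no pole on the circle, because its denominator there is $-zF$.

If $S'(0)=0$, then $|zS|<\varepsilon^2$ on the closed disc for small $\varepsilon$, and the contour integral vanishes.

If $S'(0)\ne0$, then $zS$ has a zero of order exactly two at $0$. So $zS=\zeta^2$ for a local holomorphic coordinate $\zeta$. The denominator thus has at most two zeros in the disc, given by $\zeta=\pm\varepsilon$, and they are simple. The residue at each is the value there of
$$G(z)=\frac{zS'-S}{zS'+S}=\frac{O(|z|^2)}{2S'(0)z+O(|z|^2)}=O(|z|).$$
Hence the contour integral is $O(\varepsilon)$. ∎

## 5. Proof of (1)

Write $g_Y=e^{2\rho}h$ on $\Sigma\setminus\mathcal U$. In each chart, $\rho-\log|\varphi|$ extends smoothly across $\mathcal U$. Take $\varepsilon$ so small that the sets $C_\varepsilon$ have smooth boundaries and disjoint closures. Each has $h$-area $O(\varepsilon)$.

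For a function $v$ that is smooth near $\partial C_\varepsilon$, define
$$\operatorname{Flux}_C(v)=\int_{\partial C_\varepsilon}\partial_\nu v\,d\sigma,$$
where $\nu$ is the $h$-unit normal pointing out of $C_\varepsilon$ and $d\sigma$ is $h$-arclength. The product $\partial_\nu v\,d\sigma$ is conformally invariant, so in a holomorphic chart it can be computed with the Euclidean metric.

We have $K_Y\,dA_Y=(K_h-\Delta_h\rho)\,dA_h$. The Gauss–Bonnet theorem for $h$ and the divergence theorem give
$$\int_{\Sigma\setminus\mathcal U_\varepsilon}K_Y\,dA_Y=2\pi\chi(\Sigma)+\sum_C\operatorname{Flux}_C(\rho)+O(\varepsilon).\tag{7}$$

**Logarithmic poles.** Let $v$ be smooth on a fixed neighbourhood of $C$, except at finitely many points $p\in C$. Suppose that near each such point $v-m_p\log|z|$ extends smoothly, where $z$ is a holomorphic coordinate centred at $p$. Since $\log|z|$ is harmonic for $z\neq0$, the function $\Delta_hv$ extends smoothly across these points.

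Apply the divergence theorem to $C_\varepsilon$ with the discs $\{|z|<\delta\}$ removed, and let $\delta\to0$ with $\varepsilon$ fixed. This gives
$$\operatorname{Flux}_C(v)=2\pi\sum_p m_p+\int_{C_\varepsilon}\Delta_hv\,dA_h=2\pi\sum_p m_p+O(\varepsilon).\tag{8}$$

**Isolated umbilics.** Let $C=\{p\}$. By Lemma 1, formula (8) applies to $v=\rho-\log|F|$ with $m_p=m$. If $F=1$, then $\log|F|=0$ and $n(p)=m$. Otherwise $\log|F|$ has flux $2\pi+O(\varepsilon)$ by Lemma 3, and $n(p)=m+1$. In both cases,
$$\operatorname{Flux}_C(\rho)=2\pi n(p)+O(\varepsilon).\tag{9}$$

**Umbilic curves.** Let $C$ be a curve. It is two-sided because $\Sigma$ is orientable. So the signed $h$-distance $s$ to $C$ is defined and smooth near $C$, and $C_\varepsilon=\{|s|<\varepsilon\}$.

Near any $p\in C$, both $s$ and the function $t$ in (6) vanish exactly on $C$ and have nonzero differential. Thus $t/s$ extends to a smooth nowhere vanishing function. By (6), formula (8) applies to $v=\rho-\log|s|$ with $m_p=n(p)$.

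It remains to find the flux of $\log|s|$. Its outward normal derivative is $1/\varepsilon$ on both boundary curves. The length $\ell(\tau)$ of $\{s=\tau\}$ is a smooth function of $\tau$, so
$$\operatorname{Flux}_C(\log|s|)=\frac{\ell(\varepsilon)+\ell(-\varepsilon)}{\varepsilon}=\frac{2\ell(0)}{\varepsilon}+O(\varepsilon).$$
Therefore
$$\operatorname{Flux}_C(\rho)=\frac{2\operatorname{length}_h(C)}{\varepsilon}+2\pi\sum_{p\in C}n(p)+O(\varepsilon).\tag{10}$$

Substituting (9) and (10) into (7) proves (1). ∎

## 6. Proof of (2)

We use the following identity of Palmer [6], valid off $\mathcal U$:
$$\operatorname{Re}\big(4Q/\varphi^2\big)\,dA_g=(1-K_Y)\,dA_Y.\tag{11}$$
Integrate it over $\Sigma\setminus\mathcal U_\varepsilon$ and insert (1). Since $\int_{\Sigma\setminus\mathcal U_\varepsilon}dA_Y\to\frac12\mathcal E(\Psi)$, we obtain (2).

To verify (11), put $X=(\Psi,1)$. This vector is null and orthogonal to $X_z$ and $X_{\bar z}$. By (3),
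$$Y_z=H_zX-\alpha X_{\bar z},$$
which confirms that $g_Y=|\alpha|^2g=|\varphi|^2e^{-2\lambda}|dz|^2$. Differentiating again and using (3),
$$Y_{zz}=\Big[H_{zz}X+\tfrac12\varphi\,(\Psi-HN,0)\Big]+\Big[H_zX_z-\alpha_zX_{\bar z}\Big].$$
The two brackets are orthogonal, so
$$
\begin{aligned}
Q&=\tfrac14\varphi^2(1+H^2)+\varphi H_{zz}-e^{2\lambda}\alpha_zH_z\\
&=\tfrac14\varphi^2\Big(1+H^2+4e^{-2\lambda}(H_z/\alpha)_z\Big).
\end{aligned}
$$
By (4), we have $H_z/\alpha=\varphi_{\bar z}/\varphi$ and $1+H^2=|\alpha|^2-\Delta_g\lambda$. Hence
$$\operatorname{Re}\big(4Q/\varphi^2\big)=|\alpha|^2+\Delta_g\log\big(|\varphi|e^{-\lambda}\big)=|\alpha|^2(1-K_Y),$$
which is (11). ∎

**Remark.** The proof shows that no logarithm appears at any order in (1). The remainder is a finite sum of terms of three kinds:

- integrals of fixed smooth functions over the sets $C_\varepsilon$;
- quotients $(\ell(\varepsilon)+\ell(-\varepsilon)-2\ell(0))/\varepsilon$;
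- terms $2\pi\operatorname{Re}G(\zeta^{-1}(\pm\varepsilon))$, for those points $\zeta^{-1}(\pm\varepsilon)$ that lie in the disc of Lemma 3.

The points $\zeta^{-1}(\pm\varepsilon)$ never lie on the circle $|z|=\varepsilon$. By continuity, each stays inside the disc for all small $\varepsilon>0$ or stays outside. The remainder therefore extends to a smooth function of $\varepsilon\in[0,\varepsilon_0)$ that vanishes at $0$.
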